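\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hi}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{W(\underline b;\underline a)}

\begin{document}
\title{The Hilbert scheme along families of determinantal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

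\begin{abstract}
Let $\W\subset\Hi^p(\PP^{c+1})$ be the locus of good determinantal curves
given by $t\times(t+c-1)$ matrices with entries of degree $a_j-b_i$, where
$a_{i-2}\ge b_i$ for $2\le i\le t$. We determine the Hilbert scheme at a
general point of $\W$, for all such degrees and in every characteristic.
Apart from three infinite series and seven sporadic cases, the closure of
$\W$ is a generically smooth component. The Hilbert scheme is generically
smooth along $\W$ in the exceptional cases too, except for the matrices with
one row of quadrics and one row of linear forms when $c\ge4$. These give a
generically non-reduced component of multiplicity two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about deformations of schemes cut out by maximal minors. Fix
integers $b_1\le\dots\le b_t$ and $a_0\le\dots\le a_{t+c-2}$, and consider
$t\times(t+c-1)$ matrices of forms of degree $a_j-b_i$ on $\PP^{n+c}$. If the
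maximal minors of such a matrix define a scheme of codimension $c$ which is
generically a complete intersection, the scheme is called {\em good
determinantal}. These schemes form an irreducible locus $W=\W$ in
$\Hi^p(\PP^{n+c})$. Kleppe and Mir\'o-Roig \cite{KM} asked (1) what the
dimension of $W$ is, (2) whether $\overline W$ is an irreducible component of
the Hilbert scheme, and (3) whether the Hilbert scheme is generically smooth
along $W$. As in their Theorems 4.5 and 5.1(ii), we assume
\begin{equation}\label{hyp}
a_{i-2}\ge b_i\qquad\text{for }2\le i\le t .
\end{equation}
In characteristic zero a general curve in $W$ is then smooth
\cite[Remark 2.7]{KM}.

For $c=2$ and $n\ge1$ the three problems were solved by Ellingsrud
\cite{Ell}. The papers \cite{KMMNP}, \cite{KM} and \cite{KM11} treat small
codimension, and arbitrary codimension under further numerical conditions.
Faenzi and Fania \cite{FF} and Kleppe \cite{K14} then proved the conjectured
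formula $\dim W=\lambda_c+K_3+\dots+K_c$ of \cite{KM} for $n\ge1$, and
answered (2) and (3) affirmatively for $n\ge2$.

For curves the answer to (2) can be negative. Dimension counts show this for
linear matrices of size $3\times6$ and $3\times7$ \cite[Examples 5.6 and
5.8]{KM}, for those of size $4\times6$ \cite{Har}, and for a series of
matrices with two rows \cite[Example 4.1]{K11}. In the positive direction
there are sufficient numerical conditions, such as \cite[Corollaries 5.9 and
5.10]{KM}. There are also Kleppe's criteria in terms of Ext-groups, which he
has checked by computer for a number of individual degree matrices
\cite{K11,K14,K18}.

Our goal is to solve (2) and (3) for curves under \eqref{hyp} alone. We prove
that $\overline W$ is a generically smooth component if and only if the degree
matrix does not occur in Table~\ref{table}. For the degree matrices of the
table the general curve is still unobstructed, and $W$ has the codimension
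$\nu$ shown there, with the exception of one series. Namely, if $c\ge4$ and
the matrix has one row of quadrics and one row of linear forms, then
$\overline W$ is a generically non-reduced component (Theorem~\ref{main}). In
characteristic zero this series is therefore the only negative answer to (3)
under \eqref{hyp} in any dimension $n\ge1$ (Corollary~\ref{alln}).

The paper is organized as follows. In section 2 we bound the number of
non-determinantal first order deformations by the dimension of one graded
piece of a module $T$ attached to the matrix. The exact sequence behind this
bound is the one used in \cite{FF} and \cite{K14}. In section 3 we estimate
$T$ for the small degree matrices, where there is little numerical room, by
specializing columns to rank one and keeping the limits of the relations which
would be lost. This adapts the Horace method of Hirschowitz \cite{Hir} and its
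differential version due to Alexander and Hirschowitz \cite{AH}. In section 4
an induction on the column of largest degree covers all remaining degree
matrices. In section 5 we compute an obstruction and prove the main theorem.
We end with a question on the degree matrices excluded by \eqref{hyp}, which
we do not treat. No computer calculation is used.

\medskip
{\bf Notation:} The field $k$ is algebraically closed, of any characteristic.
$R$ is a polynomial ring over $k$ in $c+2$ variables, and $\cN_X$ is the
normal sheaf of $X\subset\PP^{c+1}$. We call $X$ {\em unobstructed} if the
Hilbert scheme is smooth at $X$. In a list of integers, an exponent denotes
repetition.

\section{Preliminaries}

In this section we normalize the degrees and reduce the study of the tangent
space to linear algebra.

A matrix $\cA$ as above is a map $G=\bigoplus R(-a_j)\to F=\bigoplus R(-b_i)$.
We write $e_1,\dots,e_t$ for the basis of $F$, $f_j\in F$ for the columns, $M$
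for the cokernel, and $\ell=\sum a_j-\sum b_i$. If $a_j=b_i$, a general matrix
has a unit entry, and deleting $a_j$ and $b_i$ changes neither $\overline W$
nor the validity of \eqref{hyp}. We may also add a constant to all degrees. So
it is enough to consider the following data.

\begin{definition}
A {\em type} is a pair $\tau=(b_1,\dots,b_t;a_0,\dots,a_{t+c-2})$ of
non-decreasing sequences with $t\ge1$, $c\ge0$, $b_t=0$ and $a_{i-2}>b_i$ for
$2\le i\le t$. A matrix of type $\tau$ is always taken in $c+2$ variables. We
put $a=\max a_j$ and $L(t,c)=(0^t;1^{t+c-1})$.
\end{definition}

If $t\ge2$, the last $c+1$ of the $a_j$ are positive. The values $c<3$ are
allowed for the sake of the induction.

Let $S=\Sym F$ and $Z_m(F)=\ker(F\otimes S_mF\to S_{m+1}F)$. By the Koszul
complex, $Z(F)=\bigoplus_{m\ge1}Z_m(F)$ is the $S$-module generated by
$Z_1(F)=\wedge^2F$ with the relations
\begin{equation}\label{koszul}
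u(u'\wedge u'')+u'(u''\wedge u)+u''(u\wedge u')=0 .
\end{equation}
We use the same notation for vector spaces. Define
\[
T=T(\cA)=Z(F)\Big/\sum_jS\cdot(f_j\wedge F)=\bigoplus_{m\ge1}T_m ,
\]
and let $T_{m,d}$ be the degree $d$ part of the graded $R$-module $T_m$. We
shall use the following properties.
\begin{itemize}
\item[(T1)] $T_1=\wedge^2M$, and $T_{m+1}$ is a quotient of $F\otimes T_m$. As
all $b_i\le0$, if $T_{m,d}=0$ and $d\ge0$, then $T_{m',d'}=0$ for $m'\ge m$
and $d'\ge d$.
\item[(T2)] By \eqref{koszul}, each column $f_j\in S$ annihilates $T$, and
$Z(F)/S(u\wedge F)=Z(F/u)$ for a basis vector $u$.
\item[(T3)] $T_m$ maps onto $\ker(M\otimes S_mM\to S_{m+1}M)$, since this
kernel is generated by the elements $u\otimes u'\mu-u'\otimes u\mu$.
\item[(T4)] Let one column be $xf'$, with $x$ a linear form. Then $T/xT$ is
the module of the matrix over $R/(x)$ obtained by deleting that column. The
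submodule $xT$ is a quotient of $T(\cA')(-1)$, where $\cA'$ has $f'$ in place
of $xf'$.
\end{itemize}

For $t\ge2$ and $c\ge1$ we let $\tau'$ and $\tau''$ be the types arising when
(T4) is applied to the last column. Thus $\tau''$ is obtained by deleting $a$.
If $a\ge2$, then $\tau'$ is obtained by lowering $a$ by one and reordering. If
$a=1$, we take $f'=e_t$. In accordance with (T2), $\tau'$ is then obtained by
deleting $a$ and $b_t$ and adding $-b_{t-1}$ to all degrees.

\begin{lemma}\label{czero}
If $c=0$, $t\ge2$ and $\cA$ is general, then $T_1$ has finite length and top
degree $2a-2$.
\end{lemma}
\begin{proof}
A bidiagonal matrix, with powers of the two variables on its two diagonals,
has rank $t-1$ at every point of $\PP^1$. Hence so does $\cA$. With $D_2$ the
divided square, the complex $0\to D_2G\to G\otimes F\to\wedge^2F\to0$ is
therefore exact on $\PP^1$. By the acyclicity lemma it resolves $T_1$, and the
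largest degree of a generator of $D_2G$ is $2a$.
\end{proof}

For $c\ge2$ a general matrix defines a curve $X=\operatorname{Proj}A$, and $A$
and $S_jM$, $1\le j\le c$, are Cohen--Macaulay of dimension two
\cite[Proposition 2.2]{KM}.

\begin{proposition}\label{tangent}
Let $c\ge3$, let $\cA$ be general, and suppose that $T_{c-2}$ has finite
length. Then $X$ is a local complete intersection, and
\begin{gather}
\dim W=\sum_j\dim M_{a_j}-\sum_i\dim M_{b_i}+1,\label{dimW}\\
h^0(\cN_X)\le\dim W+\dim T_{c-2,\,\ell-c-2}.\label{h0}
\end{gather}
\end{proposition}
\begin{proof}
By (T2) the fibre of $T_{c-2}$ is non-zero wherever $\cA$ has corank at least
two. So $\cA$ has corank one along $X$, and is locally the direct sum of an
identity matrix and a row of $c$ equations of $X$. Thus $\cL=\tilde M$ is
invertible on $X$, and there is an exact sequence
\[
0\to\cO_X\to F^*\otimes\cL\to G^*\otimes\cL\to\cN_X\to0 ,
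\]
whose last map is the first order variation of the minors. Taking determinants
gives $\omega_X=\cL^{c-1}(\ell-c-2)$. Since $H^0_*(\cL^j)=S_jM$ for
$1\le j\le c$, the complex
$H^1(\cO_X)\to H^1(F^*\otimes\cL)\to H^1(G^*\otimes\cL)$ is dual to the degree
$\ell-c-2$ part of
\[
G\otimes S_{c-2}M\to F\otimes S_{c-2}M\to S_{c-1}M .
\]
The second map here is onto. By (T3), the middle homology $K$ in that degree
is a quotient of $T_{c-2,\ell-c-2}$. We obtain an exact sequence
\[
0\to k\to\Hom(F,M)_0\to\Hom(G,M)_0\to H^0(\cN_X)\to K^*\to0 .
\]
Hence the right hand side of \eqref{dimW} is the rank of the differential of
$\cA\mapsto X$, and so is at most $\dim W$. The kernel of this differential
consists of the matrices $\alpha\cA+\cA\beta$. These are tangent to the orbit
of $\operatorname{Aut}F\times\operatorname{Aut}G$, which lies in a fibre. This
gives the opposite inequality, and \eqref{h0} follows.
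\end{proof}

Formula \eqref{dimW} is the known dimension formula of \cite{FF} and
\cite{K14}.

\section{Upper bounds for small degree matrices}

The goal of this section is to bound $\dim T_{m,d}$ in the cases that the
induction of section 4 does not reach. Throughout the section all $b_i=0$, so
$F=E\otimes R$ with $E=k^t$.

By semicontinuity we may specialize the matrix. Moreover, if it depends on a
parameter $\ep$, we may divide any relation by a power of $\ep$ before putting
$\ep=0$. Thus the quotient by the leading coefficients of any set of relations
gives an upper bound for the general matrix. For a column $xu+\ep\psi$, with
$x\in R_1$ and $u\in E$, we have $(xu+\ep\psi)\wedge u=\ep\,\psi\wedge u$.
Therefore {\em a general linear column may be replaced by $xu$ together with
the extra relation $\psi\wedge u$, where $\psi$ is any linear column}. We call
this {\em splitting} the column. Afterwards $\psi$ may be specialized in the
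same manner. Imposing a relation always means imposing all its $S$-multiples.

A linear column is {\em marked} if it has the form $xu+x'u'$, with general
$x,x'\in R_1$ and $u,u'\in E$, and the extra relation $u\wedge u'$ is imposed.

We begin with $d=1$. Put $v=c+2$, let $x_1,\dots,x_v$ be a basis of $R_1$, and
split columns as $x_ju_j$. Before the other relations are imposed, the part of
degree $d=1$ is $\bigoplus_jP_jx_j$, where $P_j=Z(E/u_j)$. In the extra
relation $\psi_j\wedge u_j$ take $\psi_j=x_{i_1}w_1+\ep x_{i_2}w_2+\cdots$
with $w_s\in E$. Since $u_i$ annihilates $P_i$, we get for every $s$ the
relation
\[
u_{i_1}\cdots u_{i_{s-1}}(u_j\wedge w_s)\quad\text{in }P_{i_s}.
\]
We call this choice the {\em route} $(j:i_1,i_2,\dots)$. Unless stated
otherwise, the $u_j$ and all the vectors $w_s$ are general.

\begin{lemma}\label{three}
For the type $(0^3;1^{c+1},2)$ we have $\dim T_{c-2,1}\le3$ if $c=3,4$, and
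$T_{c-2,1}=0$ if $c\ge5$.
\end{lemma}
\begin{proof}
Split the linear columns as $x_ju_j$, $1\le j\le c+1$, with cyclically
consecutive $u_j$ non-proportional. The last summand is $P_v=Z(E)$. Use the
routes $(j:j+1,v)$, with $j+1$ read cyclically and $w_2=u_{j+1}$. They kill
the cyclic modules $P_1,\dots,P_{c+1}$ and impose $u_{j+1}(u_j\wedge u_{j+1})$
on $Z(E)$.

For $c=3$ we have $\dim Z_1(E)=3$. For $c=4$, the sequence
$(u_j)=(e_1,e_2,e_3,e_1,e_2+e_3)$ gives five independent relations in the
$8$-dimensional space $Z_2(E)$. For $c\ge5$ take $e_1,e_2,e_3,e_1,e_3,e_2$,
followed by general vectors of $\langle e_1,e_2\rangle$. We get all six
elements $e_i(e_i\wedge e_j)$. By \eqref{koszul} they also generate
$e_l^2(e_i\wedge e_j)$ for $l\ne i,j$, hence all of $Z_m(E)$ for $m\ge3$.
\end{proof}

\begin{lemma}\label{plane}
Let $\dim E'=3$, $S'=\Sym E'$ and $P=Z(E')$. Let
$\omega=\alpha\wedge\beta\ne0$ and $\mathfrak p=(\alpha,\beta)\subset S'$.
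\begin{itemize}
\item[(i)] $P/S'\omega\cong\mathfrak p$, with $P_m$ mapping onto
$\mathfrak p_m$. A bivector not proportional to $\omega$ maps to a generator
of the intersection of the two corresponding planes.
\item[(ii)] Any two independent bivectors span a space of the form
$\alpha\wedge E'$. Moreover $P/S'(\alpha\wedge E')\cong S'/(\alpha)$, with
$P_m$ mapping onto the binary forms of degree $m-1$. If
$\omega'\notin\alpha\wedge E'$, then $\mu\omega'$ maps to $\mu$ up to a
non-zero scalar.
\item[(iii)] Let $q_1,q_2\in\mathfrak p$ be coprime conics, transversal at the
point $V(\mathfrak p)$. Let $q_3\in\mathfrak p$ be a conic missing their other
common zeros. Then $q_1,q_2,q_3$ are independent and generate $\mathfrak p_3$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are read off from the single relation \eqref{koszul} of
$P$. In (iii) the space $\mathfrak p_3/(q_1,q_2)_3$ has dimension $3$. If
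$\lambda q_3\in(q_1,q_2)$ for a linear form $\lambda\ne0$, then the line
$\lambda=0$ contains a subscheme of length three of $V(q_1,q_2)$. It is then a
component of both conics, which is absurd.
\end{proof}

\begin{lemma}\label{four}
\begin{itemize}
\item[(a)] For $L(4,2)$, the space $T_{1,1}$ vanishes modulo one general
decomposable bivector.
\item[(b)] For $L(4,4)$ we have $\dim T_{2,1}\le8$.
\item[(c)] For $L(4,c)$, $c\ge5$, we have $T_{c-2,1}=0$.
\item[(d)] For $L(4,3)$ and $L(4,4)$ with one marked column, $T_{2,1}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
There are $v+1$ columns. Split $v$ of them as $x_ju_j$, and let the last be
\[
f=x_1u_2+\ep x_3u_4+\ep^2x_2u_3+\ep^3x_4u_1+\ep^4x_5w ,
\]
without the final term if $v=4$. Consider the relations $f\wedge u_i$, the
four relations $u_1(f\wedge u_4)$, $u_3(f\wedge u_1)$, $u_3(f\wedge u_2)$,
$u_1(f\wedge u_3)$, and these four multiplied by $u_2,u_2,u_4,u_4$
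respectively. Up to sign their leading coefficients are
\begin{align*}
P_1&:\ u_2\wedge E, & P_2&:\ u_1(u_3\wedge u_4),\ u_3(u_1\wedge u_3),\\
P_3&:\ u_4\wedge E, & P_4&:\ u_3(u_1\wedge u_2),\ u_1(u_1\wedge u_3),
\end{align*}
\[
P_5:\ u_1u_2(w\wedge u_4),\ u_2u_3(w\wedge u_1),\ u_3u_4(w\wedge u_2),\
u_1u_4(w\wedge u_3).
\]
In $P_2$ and in $P_4$ the two relations read $y_1(y_2\wedge y_3)$ and
$y_2(y_1\wedge y_2)$ in a suitable basis. Modulo a general bivector, and after
rescaling the basis, they become the conics $y_1(y_2-y_3)$ and $y_2(y_1-y_2)$
through $(1:1:1)$. Together with a general pair of lines through this point
they satisfy Lemma~\ref{plane}(iii).

(a) With the routes $(1:2)$, $(4:2)$, $(2:4)$, $(3:4)$ and the given bivector,
every $P_i$ receives three independent bivectors.

(b) Use the routes
\[
(1:5,2),\ (2:6,3),\ (3:6,4),\ (4:5,1),\ (5:2,6),\ (6:4,5).
\]
Each of $P_1,P_3,P_5,P_6$ is reduced to binary linear forms by
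Lemma~\ref{plane}(ii), and receives one more non-zero relation. Each of
$P_2,P_4$ is reduced to $\mathfrak p_2$ modulo three independent conics. The
total dimension is $4\cdot1+2\cdot2=8$.

(c) Put $m=c-2$. For $m=3$ use the routes
\begin{gather*}
(1:5,2,6),\ (2:7,3),\ (3:6,4),\ (4:5,7,6),\\
(5:2,7,6),\ (6:4,7,1),\ (7:6,1,3).
\end{gather*}
Lemma~\ref{plane}(ii) applies to $P_1$ with $\alpha=u_2$, to $P_3$ with
$\alpha=u_4$, and to $P_5,P_6$ with general $\alpha$. The further relations
become
\begin{align*}
P_1&:\ u_6,\ u_4u_7, & P_5&:\ u_1u_2,\ u_2u_3,\ u_3u_4,\ u_1u_4,\\
P_3&:\ u_7,\ u_1u_6, & P_6&:\ u_2u_5,\ u_5u_7,\ u_2u_7 .
\end{align*}
Each list generates all binary quadrics. Lemma~\ref{plane}(iii) applies to
$P_2$ and $P_4$ as above. It also applies to $P_7$. There $\mathfrak p$ is the
ideal of a general point of the line $u_2=0$, and the conics are
$u_5\lambda_1$, $u_4\lambda_2$, $u_2\lambda_3$ with general
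$\lambda_i\in\mathfrak p_1$. Hence $T_{3,1}=0$.

Now let $m\ge4$. Take one column to be $x_vy$, with $y\in E$, and the others
general. By (T2), $yT_{m-1,1}$ is a quotient of $(T/x_vT)_{m-1,1}$, which is
zero by induction. It remains to show that $(T/yT)_{m,1}=0$. Split the other
columns as $x_vu_0$ and $x_ju_j$, $1\le j<v$. The last summand is now
$Z(E/\langle y,u_0\rangle)$, and the route $(1:v)$ kills it. Use also
$(0:2,3,5)$, and $(j:j+1,j+2,j+4)$ for $2\le j<v$, with indices read
cyclically in $\{1,\dots,v-1\}$.

Each $P_i$, $i<v$, then becomes an ideal $\mathfrak p$ modulo
$u_{i-1}\lambda_1$ and $u_{i-3}u_{i-2}\lambda_2$, with general
$\lambda_1,\lambda_2\in\mathfrak p_1$. As $y\notin\mathfrak p$, the module
$\mathfrak p/y\mathfrak p$ consists of the binary forms of positive degree.
The two relations are coprime binary forms of degrees $2$ and $3$, so they
generate all forms of degree $m\ge4$.

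(d) Here $v=5$ or $6$. Take for $f$ the marked column $x_1u+\ep x_2u'$. Its
relations, with $u\wedge u'$, give $u\wedge E$ in $P_1$ and $u'\wedge E$ in
$P_2$; for the latter use $f\wedge u_1$. Use the routes
\begin{align*}
&(3:4,1),\ (4:5,1),\ (5:3) &&\text{if }v=5,\\
&(3:4,1),\ (4:5,1),\ (5:6,2),\ (6:3,2) &&\text{if }v=6 .
\end{align*}
Their first steps, together with $u\wedge u'$, give two independent bivectors
in each $P_i$, $i\ge3$. So for $m=2$ every $P_i$ is reduced to
$Q_i=E/\langle u_i,\alpha_i\rangle$, where the
$\alpha_i\in\langle u,u'\rangle$ are pairwise independent. The second steps
kill $Q_1$, and also $Q_2$ if $v=6$.

The columns $j=1,2$ are still unused. For distinct $i,l\ne j$, take
$\psi_j=x_iw+x_lw'$ with general $w,w'$. The relations
$E\cdot(\psi_j\wedge u_j)$ fill $Q_i\oplus Q_l$, because
$E=\langle u_i,\alpha_i\rangle\oplus\langle u_l,\alpha_l\rangle$. In this way
$\psi_1$ kills $Q_{v-3}\oplus Q_{v-2}$ and $\psi_2$ kills
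$Q_{v-1}\oplus Q_v$.
\end{proof}

We turn to higher degrees. Let $h_m(\tau,r;d)$ be the dimension of $T_{m,d}$
for a matrix of type $\tau$ with $r$ marked columns, the extra relations being
imposed and everything else being general. Define $h^+_m$ in the same way,
with one further relation $\psi\wedge e$, where $\psi$ is a general linear
column and $e\in E$ is general. Define $h^*_m$ like $h^+_m$, but with one
unmarked linear column of the form $xu$, where $x$ and $u$ are general and
independent of $\psi$ and $e$. Clearly $h^+_m\le h_m$.

Let $\tau^\circ$ be obtained from $\tau$ by deleting a linear column, and
$\tau^-$ by deleting a linear column and a row.

\begin{lemma}\label{horace}
For each $m$, which we omit from the notation,
\begin{align}
h(\tau,r;d)&\le h(\tau^-,r;d-1)+h(\tau^\circ,r;d),\label{H1}\\
h(\tau,r;d)&\le h(\tau^-,r+1;d-1)+h^*(\tau^\circ,r;d),\label{H2}\\
h^*(\tau,r;d)&\le h^+(\tau^-,r+1;d-1)+h^*(\tau^\circ,r;d),\label{H3}\\
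h(\tau,r;d)&\le h(\tau',r+1;d-1)\label{H4}\\
&\qquad+h((\tau'')^-,r;d-1)+h((\tau'')^\circ,r;d).\notag
\end{align}
Here $\tau$ must have at least $r+1$ linear columns in \eqref{H1} and
\eqref{H4}, and at least $r+2$ in \eqref{H2} and \eqref{H3}. We assume
$c\ge1$, and in \eqref{H4} also $c\ge2$ and $a\ge2$.
\end{lemma}
\begin{proof}
For \eqref{H1}, specialize a column to $xe$ and use (T4) and (T2).

For \eqref{H2}, split a column as $xe$ and specialize a second one to
$xu+x'u'$, with the same $x$. Wedging the second with $u'$ gives
$x(u\wedge u')=0$. Hence this column is marked in the presentation of $xT$
given by (T4). In $T/xT$ it becomes $x'u'$, and the relation $\psi\wedge e$
remains. The proof of \eqref{H3} is the same, using the given column of rank
one instead of splitting one.

For \eqref{H4}, specialize the last column to $xf'$ and a linear column to
$xu+x'u'$. Then $xT$ is bounded by the first term. The matrix of $T/xT$ has
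type $\tau''$ and a column $x'u'$, to which we apply (T4) again.
\end{proof}

\begin{lemma}\label{linear}
\begin{itemize}
\item[(a)] $h_1(L(t,0),r;d)=h^*_1(L(t,0),r;d)=0$ for $d\ge1$.
\item[(b)] $h_1(L(t,c),r;t-2)=0$ for $t\ge3$ and $r\le1$.
\item[(c)] $h_1(L(t,c),6-t;t-3)=0$ for $3\le t\le6$ and $c\ge1$.
\item[(d)] $h_1(L(4,3),r;1)\le6-3r$ for $r\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) In two variables a marked column is a general column, so the first
assertion follows from Lemma~\ref{czero}. For the second, specialize $e$ to
$u$. The quotient by $u\wedge F$ vanishes in positive degrees by the first
assertion. The submodule generated by $u\wedge F$ is a quotient of
$(F/u)\otimes R/(x)$ modulo $\psi$ and the other $t-2$ columns. This is the
cokernel of a general square linear matrix in one variable, so it also
vanishes in positive degrees.

By (a), \eqref{H2} and repeated use of \eqref{H3}, for $d\ge1$ and $r+2\le t$
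we have
\begin{equation}\label{sum}
h_1(L(t,c),r;d)\le\sum_{i=1}^ch_1(L(t-1,i),r+1;d-1).
\end{equation}
In degree zero, $h_1(L(2,i),r;0)=0$ for $r\ge1$, and $h_1(L(3,i),r;0)=3-r$ for
$r\le3$. Now \eqref{sum} gives (c), (d) and the case $t=3$ of (b). The rest of
(b) follows from \eqref{H1} and (a) by induction.
\end{proof}

\begin{proposition}\label{small}
Write $h_m(\tau;d)=h_m(\tau,0;d)$. Then:
\begin{itemize}
\item[(a)] $h_1(\tau;2)=0$ for $\tau=(0^3;1^{c+1},3)$ and $(0^3;1^c,2^2)$,
$c=3,4$.
\item[(b)] $h_1(L(5,3);2)\le3$ and $h_2(L(5,4);2)=0$.
\item[(c)] $h_2((0^4;1^6,2);2)=0$, and $h_1(\tau;3)=0$ for $\tau=(0^5;1^6,2)$,
$(0^4;1^5,3)$ and $(0^4;1^4,2^2)$.
\item[(d)] $h_1((0^4;1^5,2);2)\le1$.
\end{itemize}
\end{proposition}
\begin{proof}
We first make an observation. Split $t$ linear columns as $x_ie_i$,
$i\in\mathbb Z/t$, with general linear forms $x_i$. They reduce $\wedge^2F$ to
$\bigoplus_{i<j}R/(x_i,x_j)\,e_i\wedge e_j$. Taking
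$\psi_i=y_ie_{i+1}+\ep z_ie_{i+2}$, with general linear forms $y_i,z_i$, gives
the relations
\begin{equation}\label{square}
y_i\,e_i\wedge e_{i+1},\qquad x_{i+1}z_i\,e_i\wedge e_{i+2}.
\end{equation}

(a) For $t=3$, each of the three summands receives a linear form and a quadric
from \eqref{square}. In four variables nothing is left in degree $2$, so
$h_1((0^3;1^3,3);2)=0$. In five variables each summand retains dimension $2$.
Take the quadratic columns $q_1e_1+\ep q_2e_2$ and $q_3e_3+\ep q_4e_2$. They
impose $q_1,q_2$ on $e_1\wedge e_2$, then $q_1,q_3$ on $e_1\wedge e_3$, and
$q_3,q_4$ on $e_2\wedge e_3$. So $h_1((0^3;1^3,2^2);2)=0$. We now add linear
columns by \eqref{H1}. The terms $h_1(\tau^-;1)$ vanish, because $\tau^-$ has
two rows and its linear entries span $R_1$.

(b) For $L(5,1)$ each of the ten summands has dimension one in degree $2$ and
is killed by \eqref{square}. So $h_1(L(5,1);2)=0$. In the definition of
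$h^*_1(L(5,2),0;2)$, specialize $\psi$ to $xw$, where $xu$ is the column of
rank one and $w\in E$ is general. Then $T/xT$ is the module of $L(5,1)$, and
$xT$ is a quotient of the shifted module of $L(4,2)$ modulo $w\wedge e$. By
Lemma~\ref{four}(a), $h^*_1(L(5,2),0;2)=0$. Now \eqref{H2}, \eqref{H3} and
(T1) give
\begin{align*}
h_1(L(5,3);2)&\le h_1(L(4,3),1;1),\\
h_2(L(5,4);2)&\le h_2(L(4,4),1;1)+h_2(L(4,3),1;1).
\end{align*}
We conclude by Lemmas \ref{linear}(d) and \ref{four}(d).

(c) We apply \eqref{H4} five times. In the first three applications the last
two terms vanish by Lemma~\ref{linear}(b), and we get
\begin{align*}
h_2((0^4;1^6,2);2)&\le h_2(L(4,4),1;1)=0,\\
h_1((0^5;1^6,2);3)&\le h_1(L(5,3),1;2)=0,\\
h_1((0^4;1^5,2),1;2)&\le h_1(L(4,3),2;1)=0,
\end{align*}
by Lemmas \ref{four}(d) and \ref{linear}(c). The third line shows that the
first term of \eqref{H4} vanishes for $(0^4;1^5,3)$ and $(0^4;1^4,2^2)$ with
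$d=3$. For $(0^4;1^5,3)$ the other terms vanish by Lemma~\ref{linear}(b). For
$(0^4;1^4,2^2)$ they are $h_1((0^3;1^3,2);2)$ and $h_1((0^4;1^3,2);3)$. These
vanish by (T4), applied to the quadratic column, and Lemma~\ref{linear}(b).

(d) By \eqref{H2} and \eqref{H3} the number in question is at most
\[
h_1((0^3;1^4,2),1;1)+h^+_1((0^3;1^3,2),1;1)+h^*_1((0^4;1^3,2),0;2).
\]
In the first two terms let the marked column be $xe_1+x'e_2$. Modulo
$e_1\wedge e_2$ we have $\wedge^2F=R^2$. A column $(y_1,y_2,y_3)$ imposes
$y_3R^2$ and the vector $(y_1,y_2)$. In both cases the forms $y_3$ of the
unmarked linear columns leave two variables, hence a space of dimension $4$ in
degree $1$. It is killed by four general vectors. In the first case these come
from the four linear columns, and in the second from the three linear columns
and $\psi\wedge e$ with $e=e_3$. So both terms are zero.

In the third term there are three variables, and the columns are $xu$, two
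general linear columns and a quadratic column $q$. Let $M'$ be the cokernel of
the two general linear columns in $F/u$. For the columns $x_1e_1-x_2e_2$ and
$x_2e_2-x_3e_3$ one finds $\wedge^2M'=\bigoplus k[x_l]\,e_i\wedge e_j$, where
$\{i,j,l\}=\{1,2,3\}$. In this example, and hence in general,
$R_1(\psi\wedge e)$ spans $(\wedge^2M')_2$.

It remains to bound the submodule generated by $u\wedge F$. It is a quotient
of $M'/xM'$, which is the square of the maximal ideal of $R/(x)$, shifted by
two. So its degree $2$ part is a quotient of the space of binary quartics.
Take $q=q_1u+\ep q'$. The leading coefficients $q_1u\wedge F$ and $q'\wedge u$
kill the multiples of the quadric $q_1$ and one general quartic. At most
$5-3-1=1$ dimension remains.
\end{proof}

\section{The dimension of the tangent space}

The purpose of this section is to show that the last term of \eqref{h0}
vanishes for all types outside Table~\ref{table}. In the table, the degree and
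the arithmetic genus $g$ of $X$ are computed from the Eagon--Northcott
resolution, and $\dim W$ from \eqref{dimW}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}\small
\[
\begin{array}{l|c|c|c|c|c}
\text{type}&c&\deg X&g&\dim W&\nu\\ \hline
(-1,0;1^{c+1})&\ge3&2^{c+1}-1&(c-1)2^c+1&(c+1)\binom{c+3}2-2&1\\
(0^2;1^c,2)&\ge3&2c+1&c&c^2+7c+2&c-2\\
(0^3;1^{c+2})&\ge3&\binom{c+2}2&\binom{c+1}2&2c^2+8c&c(c-2)\\ \hline
(0^2;1^2,2^2)&3&12&11&49&1\\
(0^3;1^4,2)&3&16&18&60&3\\
(0^4;1^6)&3&20&26&69&6\\
(0^4;1^5,2)&3&30&56&94&1\\
(0^5;1^7)&3&35&71&102&3\\
(0^3;1^5,2)&4&25&30&89&3\\
(0^4;1^7)&4&35&50&104&8
\end{array}
\]
\caption{The exceptional types.}\label{table}
\end{table}

Put $m(c)=\max(1,c-2)$ and $s(c)=\max(0,3-c)$. Let $\rho(\tau)$ be the
supremum of the $d$ such that $T_{m(c),d}\ne0$ for a general matrix of type
$\tau$. For $t\ge2$ set
\[
D(\tau)=\ell-c-2+s(c)(a-1),\qquad\delta(\tau)=\rho(\tau)-D(\tau).
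\]
For $t=1$ we have $T=0$, and we put $\delta=-\infty$. We write $a'$ and $a''$
for the largest column degrees of $\tau'$ and $\tau''$.

\begin{lemma}\label{step}
Let $t\ge2$ and $c\ge1$.
\begin{itemize}
\item[(i)] If $a=1$, then
$\delta(\tau)\le\max\{\delta(\tau'),\delta(\tau'')\}$.
\item[(ii)] If $a\ge2$, then
$\delta(\tau)\le\max\{\delta(\tau')-s(c)(a-a'),\ \delta(\tau'')-\sigma\}$,
where $\sigma=(s(c)+1)(a-1)-s(c-1)(a''-1)\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $a\ge2$, then (T4) and (T1) give
$\rho(\tau)\le\max\{\rho(\tau')+1,\rho(\tau'')\}$. Moreover
$D(\tau)=D(\tau')+1+s(c)(a-a')=D(\tau'')+\sigma$.

If $a=1$, put $\gamma=-b_{t-1}$. Adding $\gamma$ to all degrees raises the
degrees in $T_m$ by $(m+1)\gamma$, and raises $\ell$ by $(c-1)\gamma$. Hence
\[
\rho(\tau)\le\max\{\rho(\tau')+1-(m(c)+1)\gamma,\ \rho(\tau'')\}.
\]
Now $D(\tau'')=D(\tau)$. If $t\ge3$, then
$D(\tau')=D(\tau)-1+(m(c)+1)\gamma$, because $a'=1+\gamma$ and
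$c-1+s(c)=m(c)+1$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{vanishing}
Let $\cA$ be a general matrix of type $\tau$ with $c\ge3$. Then $T_{c-2}$ has
finite length. If $\tau$ is not in Table~\ref{table}, then
$T_{c-2,\ell-c-2}=0$. Otherwise $\dim T_{c-2,\ell-c-2}\le\nu$.
\end{theorem}
\begin{proof}
Let $\cB$ consist of the types of the table, together with $L(2,c)$, $L(3,c)$
and $(-1,0;1^{c+1})$ for all $c\ge0$, and $L(4,c)$ and $L(5,c)$ for $c\le2$.
Observe that a member of $\cB$ with $a\ge2$ has $a=2$, $c\ge3$, and at most
two columns of degree $2$.

{\em Step 1: two rows.} If $t=2$, then
$T_m=R/I_1\otimes\wedge^2F\otimes S_{m-1}F$, where $I_1$ is the ideal of the
entries. Counting the linear and quadratic entries gives the value $\nu$, and
$\delta=0$, for the types with two rows in the table. It also gives $\delta=0$
for $(-1,0;1^{c+1})$ with $c\le2$, and $\delta=1$ for $L(2,c)$. For the latter
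type $\ell-c-2=-1$, so the theorem holds for it. The same count gives
$\delta=-1$ for
\begin{equation}\label{tworows}
\begin{gathered}
(0^2;1^2,2),\qquad(-1,0;1^c,2)\text{ and }(0^2;1^c,3)\text{ with }c\ge3,\\
(0^2;1^{c-1},2^2)\text{ with }c\ge4,\qquad(0^2;1^2,2,3),\qquad(0^2;1,2^3).
\end{gathered}
\end{equation}
Indeed $(\rho,D)=(0,1)$ in the first four cases and $(1,2)$ in the last two.

{\em Step 2: the other members of $\cB$.} The remaining bounds $\nu$ follow
from $\dim Z_{c-2}(k^3)=c(c-2)$, Lemmas \ref{three}, \ref{four}(b) and
\ref{linear}(d), and Proposition~\ref{small}(b),(d). Lemma~\ref{linear}(b)
gives $\delta(L(t,c))\le0$ for $t\ge3$. Lemma~\ref{step}(ii) then gives
$\delta\le0$ for the three non-linear members of $\cB$ with $t\ge3$. Thus
$\delta\le0$ on $\cB$, except that $\delta(L(2,c))=1$.

{\em Step 3: $\delta<0$ for $(-1,0,0;1^{c+2})$.} Here $D=1$. Split the columns
as $x_ju_j$, $j\in\mathbb Z/(c+2)$, where the $x_j$ form a basis of $R_1$ and
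the $u_j\in\langle e_2,e_3\rangle$ are general. Then $T_{1,1}$ is spanned by
the elements $x_{j+1}^2\,e_1\wedge u_j$. These are the extra relations given
by $\psi_j=x_{j+1}^2e_1$.

{\em Step 4: $\delta(\tau)<0$ for every $\tau\notin\cB$.} This will finish the
proof. We use lexicographic induction on $(c,t,\sum a_j)$, and we may assume
$t\ge2$. If $c=0$, then $\delta=3-\ell-a$ by Lemma~\ref{czero}, and
\[
\ell=\sum_{i=2}^t(a_{i-2}-b_i)-b_1\ge a+t-2-b_1 .
\]
So $\delta\ge0$ forces $a=1$ and $t-b_1\le3$, and then $\tau\in\cB$. From now
on $c\ge1$.

Suppose that $\tau=L(t,c)$. The cases $t=4$, $(t,c)=(5,4)$ and $t=6$ are
Lemma~\ref{four}(c), Proposition~\ref{small}(b) and Lemma~\ref{linear}(c). In
all other cases $\tau',\tau''\notin\cB$, and Lemma~\ref{step}(i) applies.

Suppose that $a=1$ and $b_1<0$. Then $\tau''\notin\cB$. If $b_{t-1}<0$, then
$\tau'$ has at least $c$ columns of degree $\ge2$, so $\tau'\notin\cB$. If
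$b_{t-1}=0$, then $\tau'\in\cB$ only for the type of Step 3. So we conclude by
Lemma~\ref{step}(i) or Step 3.

Finally suppose that $a\ge2$. We apply Lemma~\ref{step}(ii). If
$\tau''\in\cB$, then $a''=1$ or $c\ge4$, so $\sigma=(s(c)+1)(a-1)\ge1$. Hence
$\delta(\tau'')-\sigma\ge0$ would force $\tau''=L(2,c-1)$, $a=2$ and $c\ge3$,
that is, $\tau\in\cB$. So the second term is negative in all cases.

The first term is negative if $\tau'\notin\cB$. Let $\tau'\in\cB$. If $c\le2$,
then $a'=1$, and the first term is negative unless $\tau=(0^2;1^2,2)$, which
is in \eqref{tworows}. If $c\ge3$, then $\tau$ arises from $\tau'$ by raising
one column degree. So $\tau$ is in \eqref{tworows} or is one of
\begin{gather*}
(0^3;1^{c+1},2)\ \ (c\ge5),\qquad(0^3;1^{c+1},3),\ (0^3;1^c,2^2)\ \ (c=3,4),\\
(0^4;1^6,2),\qquad(0^5;1^6,2),\qquad(0^4;1^5,3),\qquad(0^4;1^4,2^2).
\end{gather*}
For these types $\delta<0$ by Lemma~\ref{three} and
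Proposition~\ref{small}(a),(c).
\end{proof}

\section{Unobstructedness of determinantal curves}

In this section we decide whether the additional tangent vectors come from
actual families. For one series they do not. As in Mumford's example
\cite{Mum}, the tangent space exceeds the family by one dimension. As in the
work of Mukai and Nasu \cite{MN}, the obstructed vector is built from a
function with a pole.

\begin{proposition}\label{obstructed}
For $c\ge4$, a general curve $X$ of type $(-1,0;1^{c+1})$ has a first order
deformation which does not lift to $k[\ep]/(\ep^3)$.
\end{proposition}
\begin{proof}
Write $R=k[x_0,\dots,x_c,z]$, the rows of $\cA$ being $(q_0,\dots,q_c)$ and
$(x_0,\dots,x_c)$. The ideal $I$ of $X$ is generated by the cubics
$\Delta_{ij}=x_iq_j-x_jq_i$. After column operations and a linear change of
the $x_i$, the monomial $z^2$ occurs only in $q_0$, with coefficient $1$. Then
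\[
q_j=\sum_{l=0}^cm_{jl}x_l\qquad(1\le j\le c)
\]
with linear forms $m_{jl}$. By generality, $z$ occurs in $m_{10}$.

Let $B=R[y]/(yx_0-q_0,\dots,yx_c-q_c)$. The curve
$Y=\operatorname{Proj}B\subset\PP^{c+2}$ is a general complete intersection of
quadrics through the point $p$ given by $x_0=\dots=x_c=z=0$. So $Y$ is smooth
and connected, $\omega_Y=\cO_Y(c-1)$, and $p$ is the only common zero of the
$x_i$ on $Y$. The map $A\to B$ becomes an isomorphism on inverting any $x_i$.
It is therefore injective, since $A$ is Cohen--Macaulay.

Varying the single entry $x_0$ of $\cA$ gives a homomorphism $I\to A$ with
$\Delta_{0j}\mapsto q_j$ and $\Delta_{ij}\mapsto0$ for $i,j\ge1$. Let $\xi$ be
its product with $y$. Put $r_j=\sum_lm_{jl}q_l\in R$. In $B$ we have
$r_j=yq_j=y^2x_j$. So $\xi$ takes values in $A$, and
$\xi\in\Hom(I,A)_0=H^0(\cN_X)$.

Suppose that $\xi$ lifts. Since $A$ has depth two, the deformations of $X$ in
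$\PP^{c+1}$ are the graded deformations of $A$ (\cite{Ell}; see
\cite[\S1]{K11}). So there is a flat quotient of $R[\ep]/(\ep^3)$ whose ideal
is generated by
\[
\Phi_{0j}=\Delta_{0j}+\ep r_j+\ep^2Q_{0j},\qquad
\Phi_{ij}=\Delta_{ij}+\ep^2Q_{ij}\qquad(i,j\ge1).
\]
Here the $Q_{ij}\in R$ are cubics, and we take $\Phi$ and $Q$ alternating in
the indices. For $i,j\ge1$ we have
$x_jr_i-x_ir_j=\sum_l(m_{il}\Delta_{jl}-m_{jl}\Delta_{il})$. Therefore
\begin{multline*}
x_0\Phi_{ij}-x_i\Phi_{0j}+x_j\Phi_{0i}
-\ep\sum_{l=0}^c(m_{il}\Phi_{jl}-m_{jl}\Phi_{il})\\
=\ep^2\,(x_0Q_{ij}-x_iQ_{0j}+x_jQ_{0i}+m_{i0}r_j-m_{j0}r_i).
\end{multline*}
By flatness the last bracket lies in $I$. With $N_j=Q_{0j}+y^2m_{j0}\in B_3$,
this gives
\begin{equation}\label{cong}
x_iN_j\equiv x_jN_i\pmod{x_0B}\qquad(i,j\ge1).
\end{equation}
Put $H=yN_1-\sum_{l\ge1}m_{1l}N_l\in B_4$. Then $\eta=y^{c-4}H/x_0$ is a
rational section of $\omega_Y$. By \eqref{cong}, for $i\ge1$,
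\[
x_iH\equiv N_i\Big(yx_1-\sum_{l\ge1}m_{1l}x_l\Big)=N_i\,m_{10}\,x_0\equiv0
\pmod{x_0B}.
\]
Since $c\ge4$, it follows that $\eta$ is regular on $Y\setminus\{p\}$.

At $p$ put $y=1$. There $z$ is a local parameter, all $x_i$ vanish to order at
least two, and $x_0$ vanishes to order exactly two. The cubics $Q_{0j}$ vanish
to order at least three. Hence $H\equiv m_{10}$ modulo $z^2$, and $H$ vanishes
to order exactly one. So $\eta$ has a simple pole at $p$ and no other pole.
This contradicts the residue theorem.
\end{proof}

We now come to the main theorem of the paper.

\begin{theorem}\label{main}
Let $c\ge3$, and let $W=\W\subset\Hi^p(\PP^{c+1})$ be a non-empty locus of
good determinantal curves with $a_{i-2}\ge b_i$ for $2\le i\le t$. Delete all
pairs $a_j=b_i$, normalize so that $b_t=0$, and call the resulting type
$\tau$. Let $X\in W$ be general.
\begin{itemize}
\item[(i)] If $\tau$ is not in Table~\ref{table}, then $\overline W$ is a
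generically smooth irreducible component of $\Hi^p(\PP^{c+1})$.
\item[(ii)] If $\tau=(-1,0;1^{c+1})$ and $c\ge4$, then $\overline W$ is a
generically non-reduced irreducible component. The completed local ring of the
Hilbert scheme at $X$ is $k[[z_0,z_1,\dots,z_{\dim W}]]/(z_0^2)$.
\item[(iii)] For every other type in Table~\ref{table} we have $H^1(\cN_X)=0$.
So $X$ is unobstructed, and $W$ has codimension $\nu>0$ in the unique
component which contains it.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\nu=0$ in case (i). By Proposition~\ref{tangent} and
Theorem~\ref{vanishing}, $X$ is a local complete intersection and
\[
\dim W\le\dim_X\Hi^p(\PP^{c+1})\le h^0(\cN_X)\le\dim W+\nu .
\]
This proves (i).

In case (iii), the Riemann--Roch theorem gives
$\chi(\cN_X)=(c+2)\deg X+(c-2)(1-g)$. For each type concerned, the table shows
that this number equals $\dim W+\nu$. Hence $h^1(\cN_X)=0$ and
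$h^0(\cN_X)=\dim W+\nu$, which proves (iii).

In case (ii) the Hilbert scheme is singular at $X$ by
Proposition~\ref{obstructed}. As $\nu=1$, it has dimension $\dim W$ and
embedding dimension $\dim W+1$ there. So $\overline W$ is a component. Being
general, $X$ is a smooth point of the reduced scheme $\overline W$, lies on no
other component, and is a Cohen--Macaulay point of the Hilbert scheme. The
completed local ring is therefore $k[[z_0,\dots,z_{\dim W}]]/(z_0^\mu)$ for
some $\mu\ge2$. If $\mu\ge3$, every tangent vector would lift to
$k[\ep]/(\ep^3)$. So $\mu=2$.
\end{proof}

\begin{corollary}\label{alln}
Let $k$ have characteristic zero, let $n\ge1$ and $c\ge2$, and assume
\eqref{hyp} and $\W\ne\emptyset$. Then $\Hi^p(\PP^{n+c})$ fails to be
generically smooth along $\W$ if and only if $n=1$, $c\ge4$ and the normalized
type is $(-1,0;1^{c+1})$.
\end{corollary}
\begin{proof}
The Hilbert scheme is generically smooth along $\W$ for $c=2$ by \cite{Ell},
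and for $n\ge2$ under \eqref{hyp} by part (ii) of the main theorem of
\cite{FF}. The remaining cases are Theorem~\ref{main}.
\end{proof}

\begin{corollary}
Let $c\ge3$, and let all entries of the matrix have the same degree $d\ge1$.
Then the general curve of $W$ is unobstructed. Moreover $\overline W$ fails to
be an irreducible component exactly when $d=1$ and either $t=3$ or
$(t,c)\in\{(4,3),(4,4),(5,3)\}$.\qed
\end{corollary}

\begin{example}
(1) For the linear $3\times6$ and $3\times7$ matrices of \cite[Examples 5.6
and 5.8]{KM}, $W$ has dimension $64$ and $90$. By Theorem~\ref{main} it lies
in a generically smooth component of dimension exactly $72$ and $105$
respectively.

(2) Project a general complete intersection of five quadrics in $\PP^6$ from a
general point of it. The resulting curves, of degree $31$ and genus $49$ in
$\PP^5$, are dense in a component of dimension $103$. The tangent space at its
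general point has dimension $104$.
\end{example}

\section{Question}

We finish with the case left open by this paper. If \eqref{hyp} fails after
all pairs $a_j=b_i$ have been deleted, then the matrix is block triangular
with a square block, and the general curve of $\W$ is reducible.
Lemma~\ref{czero}, on which our induction rests, is false for such degrees,
and Theorem~\ref{main} makes no claim about them.

\begin{question}
Is $\Hi^p(\PP^{c+1})$ generically smooth along $\W$ whenever the general curve
of $\W$ is reducible?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz, {\em Polynomial interpolation in
several variables}, J. Algebraic Geom. {\bf 4} (1995), 201--222.

\bibitem{Ell} G. Ellingsrud, {\em Sur le sch\'ema de Hilbert des vari\'et\'es
de codimension $2$ dans $\PP^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci.
\'Ecole Norm. Sup. {\bf 8} (1975), 423--431.

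\bibitem{FF} D. Faenzi and M. L. Fania, {\em On the Hilbert scheme of
varieties defined by maximal minors}, Math. Res. Lett. {\bf 21} (2014),
297--311.

\bibitem{Har} R. Hartshorne, {\em Some examples of Gorenstein liaison in
codimension three}, Collect. Math. {\bf 53} (2002), 21--48.

\bibitem{Hir} A. Hirschowitz, {\em La m\'ethode d'Horace pour l'interpolation
\`a plusieurs variables}, Manuscripta Math. {\bf 50} (1985), 337--388.

\bibitem{K11} J. O. Kleppe, {\em Families of low dimensional determinantal
schemes}, J. Pure Appl. Algebra {\bf 215} (2011); arXiv:0912.5162.

\bibitem{K14} J. O. Kleppe, {\em Deformations of modules of maximal grade and
the Hilbert scheme at determinantal schemes}, J. Algebra {\bf 407} (2014);
arXiv:1012.1976.

\bibitem{K18} J. O. Kleppe, {\em Families of artinian and low dimensional
determinantal rings}, J. Pure Appl. Algebra {\bf 222} (2018);
arXiv:1506.08087.

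\bibitem{KMMNP} J. O. Kleppe, J. Migliore, R. M. Mir\'o-Roig, U. Nagel and
C. Peterson, {\em Gorenstein liaison, complete intersection liaison invariants
and unobstructedness}, Mem. Amer. Math. Soc. {\bf 154} (2001), no.~732.

\bibitem{KM} J. O. Kleppe and R. M. Mir\'o-Roig, {\em Dimension of families of
determinantal schemes}, Trans. Amer. Math. Soc. {\bf 357} (2005);
arXiv:math/0209011.

\bibitem{KM11} J. O. Kleppe and R. M. Mir\'o-Roig, {\em Families of
determinantal schemes}, Proc. Amer. Math. Soc. {\bf 139} (2011), 3831--3843.

\bibitem{MN} S. Mukai and H. Nasu, {\em Obstructions to deforming curves on a
$3$-fold, I: A generalization of Mumford's example and an application to Hom
schemes}, J. Algebraic Geom. {\bf 18} (2009); arXiv:math/0609284.

\bibitem{Mum} D. Mumford, {\em Further pathologies in algebraic geometry},
Amer. J. Math. {\bf 84} (1962), 642--648.

\end{thebibliography}
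\end{document}
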